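\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Singularities in the $L_p$ dual Minkowski problem]{The singularities of the solution of the $L_p$ dual Minkowski problem for $1<p<q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<p<q$, a solution of the $L_p$ dual Minkowski problem may have the origin on its boundary, where the associated Monge-Amp\`ere equation degenerates. We prove that if the density lies between two positive constants, then every solution is strictly convex and its support function satisfies a uniform $C^{1,\alpha}$ estimate. This answers a question of B\"or\"oczky and Fodor. The only possible non-smooth boundary point is a vertex at the origin, and for an open set of densities every solution has such a vertex. For smooth data, we show that the tangent cone at a vertex is $C^\infty$ and that the power $(q-p)/q$ of the support function is $C^\infty$ up to the free boundary.
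\end{abstract}

\section{Introduction}

In this paper we determine what a solution of the $L_p$ dual Minkowski problem looks like near the origin if $1<p<q$. Among the exponents $p>1$, $q>0$, these are the ones for which the origin can reach the boundary of a solution.

We work in $\R^n$, $n\ge2$, with origin $o$, unit ball $B^n$ and unit sphere $S^{n-1}$. We write $|x|$ for the norm of a vector, $|E|$ for the volume of a set, and $\HH^k$ for Hausdorff measure. For a convex body $K$ containing $o$, let $h=h_K$ be its support function on $\R^n$, and let $N(K,o)=\{h=0\}$ be its normal cone at $o$. The polar of $N(K,o)$ is the tangent cone of $K$ at $o$. We call $o$ a \emph{vertex} if $N(K,o)$ has interior points. For $\omega\subset S^{n-1}$, let $\nu_K^{-1}(\omega)$ be the set of boundary points having an exterior normal in $\omega$, and let $\Xi_K=\nu_K^{-1}(N(K,o)\cap S^{n-1})$. We fix a star body $Q$ with positive continuous radial function $\varrho_Q$, and set $\|x\|_Q=|x|/\varrho_Q(x/|x|)$. For background on convex bodies, see Schneider \cite{Sch}.

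Lutwak, Yang and Zhang \cite{LYZ} posed the $L_p$ dual Minkowski problem as a common generalization of the $L_p$ Minkowski problem of Lutwak \cite{Lut} ($q=n$) and the dual Minkowski problem of Huang, Lutwak, Yang and Zhang \cite{HLYZ} ($p=0$). For $q>0$, the dual curvature measure of $K$ is given by
$$
\widetilde C_q(K,Q,\omega)=\frac1n\int_{\nu_K^{-1}(\omega)}\langle x,\nu_K(x)\rangle\,\|x\|_Q^{q-n}\,d\HH^{n-1}(x),
$$
where $\nu_K(x)$ is the almost everywhere unique exterior unit normal (see \cite[Lemma~6.1]{BF}). Given a bounded Borel function $f$ on $S^{n-1}$, we call a convex body $K\ni o$ a \emph{solution for $f$} if
\begin{equation}\label{problem}
d\widetilde C_q(K,Q,\cdot)=h^pf\,d\HH^{n-1}\quad\text{and}\quad\HH^{n-1}(\Xi_K)=0 .
\end{equation}
This is the weak form of the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det(\nabla^2h+h\,{\rm Id})=n\,h^{p-1}\|Dh\|_Q^{n-q}f\quad\text{on }S^{n-1}.
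\end{equation}
We assume throughout that $0<c_1\le f\le c_2$. The following is known from B\"or\"oczky and Fodor \cite{BF} for $p>1$ and $q>0$.
\begin{itemize}
\item A solution exists if $p\ne q$, and $o$ is an interior point if $p>q$ (see also Huang and Zhao \cite{HZ}). If $p<q$, then $o$ may be a non-smooth boundary point.
\item The set $\partial K\setminus\Xi_K$ is $C^1$ and contains no segment. If $f$ is continuous, then $h$ is locally $C^{1,\alpha}$ on $\{h>0\}$.
\item If $p<q\le n$, then $K$ is strictly convex.
\end{itemize}
The last statement is due to Chou and Wang \cite{CW} for $q=n$, and \cite{BF} leaves open whether it holds for $q>n$. We prove that it does, in a quantitative form.

\begin{theorem}\label{strict}
If $1<p<q$ and $c_1\le f\le c_2$, then every solution $K$ for $f$ is strictly convex. Moreover,
$$
|Dh(u)-Dh(u')|\le C|u-u'|^\alpha\quad\text{for }u,u'\in S^{n-1},
$$
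where $\alpha\in(0,1)$ and $C$ depend only on $n,p,q,Q,c_1,c_2$.
\end{theorem}

In particular $\Xi_K\subset\{o\}$, so $o$ is the only boundary point where $K$ can fail to be smooth. Next we show that $K$ cannot have an edge there.

\begin{theorem}\label{dichotomy}
Let $1<p<q$ and $c_1\le f\le c_2$, and let $K$ be a solution for $f$. Then either $\partial K$ is $C^1$, or $o$ is a vertex. At a vertex, the bounded cross sections of $N(K,o)$ are strictly convex; that is, the boundary of the tangent cone is $C^1$ away from $o$.
\end{theorem}

Examples with $o\in\partial K$ are given by Hug, Lutwak, Yang and Zhang \cite{HugLYZ} for $q=n$, and in \cite{BF} for all $q>p$. We show that vertices are unavoidable for an open set of densities, which contains smooth ones.

\begin{theorem}\label{forced}
Let $1<p<q$. There are spherical caps $U'\subset U$ and a number $\Lambda$, depending only on $n,p,q,Q$, with the following property. If $f\ge1$ on $S^{n-1}$, $f\le2$ outside $U$ and $f\ge\Lambda$ on $U'$, then $o$ is a vertex of every solution for $f$.
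\end{theorem}

Thus for these $f$ the problem has no solution with $o$ in the interior, as was asked for in \cite{LYZ}. Our main result describes a vertex to all orders.

\begin{theorem}\label{main}
Let $n\ge3$ and $1<p<q$, let $f>0$ and $\varrho_Q$ be $C^\infty$, and let $K$ be a solution for $f$ with a vertex at $o$. Choose orthonormal coordinates such that $e_n$ is interior to the tangent cone and $-e_n$ is interior to $N(K,o)$.
\begin{description}
\item[(i)] The support function of $r^{-1}(K\cap\{x_n=r\})$ at $\nu\in S^{n-2}$ is a $C^\infty$ function of $(r^{(q-p)/p},\nu)$ up to $r=0$. The cross section of the tangent cone has $C^\infty$ boundary with positive curvature.
\item[(ii)] On $S^{n-1}$ we have
$$
h=\max\{\phi,0\}^{\frac q{q-p}},
$$
where $\phi\in C^\infty(S^{n-1})$ and $\nabla\phi\neq0$ on $\{\phi=0\}$.
\end{description}
\end{theorem}

\noindent{\bf Remark. } Part (ii) gives the exact regularity of such a solution. In particular, $h$ is $C^{1,1}$ if and only if $q\le2p$. If $q>2p$, then the best H\"older exponent of $Dh$ is $p/(q-p)$.\medskip

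In an affine chart, \eqref{MA} is an obstacle problem of the type $\det D^2v\approx v^{p-1}|Dv|^{n-q}$ with $v\ge0$, and $\partial N(K,o)$ is its free boundary. The case $q=n$, which has no gradient term, has been studied extensively. For $p=1$, Savin \cite{Sav} proved that the free boundary is $C^{1,1}$, and Huang, Tang and Wang \cite{HTW} proved that it is smooth. For $1<p<n$, Daskalopoulos and Lee \cite{DL} treated the planar equation. Jin, Tu and Xiong \cite{JTX} proved in all dimensions that the strictly convex part of the free boundary is $C^{1,\gamma}$ for bounded data and $C^{2,\gamma}$ for H\"older data, and applied this to the $L_p$ Minkowski problem. Jin, Mooney, Sen, Tu and Xiong \cite{JMSTX} studied isolated zeros. The point of the present paper is the case $q\neq n$. Here the factor $|Dv|^{n-q}$ vanishes or blows up exactly at the free boundary, and the equation is no longer affine invariant.

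Theorems~\ref{strict} and \ref{dichotomy} build on Caffarelli's localization argument \cite{Caf90a}. We run it by comparing masses, in the spirit of Jhaveri and Savin \cite{JS}, and we localize at the far end of a segment as in \cite{BF}. For Theorem~\ref{main}, we use a partial Legendre transform and a linearized equation of Keldysh type, as in \cite{HTW}. We need neither a Pogorelov estimate nor a classification of blow-ups. Instead, we show that $h/x_n^{q/p}$ solves a linear elliptic equation and prove that its oscillation decays at the vertex.

One case remains less complete. If $o$ is a smooth boundary point, then we prove only Theorem~\ref{strict}, and we do not determine the optimal exponent for smooth data.

The paper is organized as follows. Section~2 collects basic estimates. Theorem~\ref{strict} is proved in Section~3, and Theorems~\ref{dichotomy} and \ref{forced} in Section~4. Section~5 establishes the sharp growth rate at a vertex, and Section~6 completes the proof of Theorem~\ref{main}.

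\section{On the measures associated to a solution}

From now on, $1<p<q$ and $K$ is a solution for $f$. We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. In Sections~2 and 3, constants depend only on $n,p,q,Q,c_1,c_2$ unless stated otherwise. For $E\subset\partial K$, set
$$
\lambda(E)=\int_E|x|^{q-n}\,d\HH^{n-1}(x).
$$
Dividing \eqref{problem} by $h$ on $\{h>0\}$, and using $\HH^{n-1}(\Xi_K)=0$ and $p>1$ on $\{h=0\}$, we obtain for Borel sets $\omega\subset S^{n-1}$ that
\begin{equation}\label{identity}
\int_{\nu_K^{-1}(\omega)}\|x\|_Q^{q-n}\,d\HH^{n-1}=n\int_\omega h^{p-1}f\,d\HH^{n-1}.
\end{equation}
In particular,
\begin{equation}\label{balance}
\lambda(\nu_K^{-1}(\omega))\approx\int_\omega h^{p-1}\,d\HH^{n-1}.
\end{equation}
Let $R=\max_{x\in K}|x|$. By \eqref{balance}, the hypothesis of the next lemma holds with $c_3\lesssim1$.

\begin{lemma}\label{size}
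If $\lambda(\partial K)\le c_3R^{p-1}$, then $R\approx1$ and $K$ contains a ball of radius $\gtrsim1$, with constants depending only on $n,p,q,Q,c_1,c_3$.
\end{lemma}
\begin{proof}
Let $J=\int_K|x|^{q-n}dx$. Then $J\approx\widetilde C_q(K,Q,S^{n-1})=\int h^pf\gtrsim R^p$. Let $W$ be the minimal width of $K$, attained in the direction $e$. We claim that $J\lesssim W\lambda(\partial K)$. As $q>1$, the part of $J$ where $|x|\le2W$ is at most
$$
\frac{2W}q\int_{S^{n-1}}\varrho_K^{q-1}=\frac{2W}q\int_{\partial K}\langle x,\nu_K(x)\rangle|x|^{q-1-n}\le\frac{2W}q\lambda(\partial K).
$$
On a chord of $K$ that is parallel to $e$ and meets $\{|x|>2W\}$, the norm varies by a factor of at most $3$, and the chord has length at most $W$. Integrating over these chords proves the claim.

Hence $R^p\lesssim J\lesssim WR^{p-1}\lesssim R^p$, and so $W\approx R$. By Steinhagen's theorem, $K$ contains a ball of radius $\gtrsim R$. Therefore $R^q\approx J\approx R^p$, and $R\approx1$.
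\end{proof}

\begin{lemma}\label{collar}
If $f\ge\Lambda>0$ on a Borel set $\omega\subset S^{n-1}$, and $\tau>0$, then
$$
\HH^{n-1}(\omega\cap\{0<h\le\tau\})\le C\Lambda^{-1/q}\tau^{(q-p)/q},
$$
where $C$ depends only on $n,p,q,Q$.
\end{lemma}
\begin{proof}
Let $A=\omega\cap\{\tau/2<h\le\tau\}$ and $\rho>0$. For $t>0$, the set $\{h=t\}$ bounds a convex set, so $\HH^{n-1}(\{h=t\}\cap B^n)\lesssim1$. The coarea formula in $B^n$ and the $0$-homogeneity of $Dh$ give $\HH^{n-1}(A\cap\{|Dh|>\rho\})\lesssim\tau/\rho$.

We have $\HH^{n-1}(\partial K\cap sB^n)\lesssim s^{n-1}$ for all $s>0$. Summing over dyadic shells, $\lambda(\partial K\cap\rho B^n)\lesssim\rho^{q-1}$. Thus \eqref{identity} yields $\HH^{n-1}(A\cap\{|Dh|\le\rho\})\lesssim\Lambda^{-1}\tau^{1-p}\rho^{q-1}$. Take $\rho=(\Lambda\tau^p)^{1/q}$, and sum the resulting bounds for $\tau,\tau/2,\tau/4,\ldots$
\end{proof}

For a convex body $T\subset\R^d$, let $w_T(y)=h_T(y)+h_T(-y)$ be its width function. We use two elementary facts. By John's theorem,
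\begin{equation}\label{John}
T\text{ contains a translate of }\tfrac1{2d}(T-T).
\end{equation}
Next, the chords of $P=\{w_T\le\tau\}$ parallel to a unit vector $e$ have length at most $2\tau/w_T(e)$. Hence, for convex $P'\subset P$ and $\theta>0$,
\begin{equation}\label{sweep}
|P'+[0,\theta]e|\ge\frac{\theta\,w_T(e)}{2\tau}\,|P'|.
\end{equation}

We also need the following results of Caffarelli \cite{Caf90a,Caf90b,Caf91}; see also Figalli \cite{Fig}.

\begin{theorem}[Caffarelli]\label{Caf}
Let $u\ge0$ be convex with $u(o)=0$, and let $\Sigma(\varepsilon)=\{u<\varepsilon\}\subset\R^d$. Assume that $\Lambda^{-1}B^d\subset\Sigma(1)\subset\Lambda B^d$, and that $\Lambda^{-1}\le\det D^2u\le\Lambda$ on $\Sigma(1)$ in the Alexandrov sense. Then the following hold with constants depending on $d$ and $\Lambda$.
\begin{description}
\item[(i)] On $\Sigma(1/2)$, the function $u$ is strictly convex and has bounded $C^{1,\alpha}$ norm.
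\item[(ii)] For $\varepsilon\le1/2$, we have $|\Sigma(\varepsilon)|\approx\varepsilon^{d/2}$, $-\Sigma(\varepsilon)\subset C\Sigma(\varepsilon)$ and $\Sigma(\varepsilon/2)\subset\theta\Sigma(\varepsilon)$, where $\theta<1$.
\item[(iii)] If $\det D^2u$ is H\"older continuous, then $D^2u$ is H\"older continuous and positive definite on $\Sigma(1/2)$, with bounds depending also on the H\"older data.
\end{description}
Moreover, if the surface area measure of a convex body has a density between two positive constants, then its support function is strictly convex on each hyperplane tangent to the unit sphere.
\end{theorem}

\section{Proof of Theorem~\ref{strict}}

For $u\in S^{n-1}$ and $t>0$, consider the cap $C(u,t)=\{x\in K:\langle x,u\rangle\ge h(u)-t\}$, and let $\Delta(t)=\max_u\operatorname{diam}C(u,t)$.

\begin{prop}\label{caps}
There is a constant $\eta\in(0,\frac1{100})$ such that
$$
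\Delta(t)\le\max\left\{\frac{\Delta(t/\eta)}{1+\eta},\ \frac t{\eta^2}\right\}\quad\text{for }0<t\le\eta^2.
$$
\end{prop}
\begin{proof}
Suppose that the inequality fails for some $\eta<\frac1{100}$ and $t\le\eta^2$. We show that $1/\eta\lesssim1$. Put $s=t/\eta$ and $D=\Delta(t)$, so that $\Delta(s)<(1+\eta)D$ and $D>s/\eta$. Choose $u_0$ and $x_0,x_1\in C(u_0,t)$ with $|x_1-x_0|=D$ and $|x_1|\ge|x_0|$, and let $e=(x_1-x_0)/D$. Then
\begin{equation}\label{tip}
\langle x_1,e\rangle\ge D/2,\qquad\langle x-x_1,e\rangle\le\eta D\quad\text{for }x\in C(u_0,s).
\end{equation}

\noindent\emph{A cap at the far end.} Define
$$
\ell(x)=\langle x,u_0\rangle-h(u_0)+\frac sD\langle x-x_1,e\rangle+\frac s8,\qquad T=\{x\in K:\ell(x)\ge0\}.
$$
The gradient $U=u_0+\frac sDe$ of $\ell$ is within $\eta$ of $u_0$. We have $\ell(x_1)\ge s/10$. By \eqref{tip}, $\ell<0$ on $K\cap\{\langle x,u_0\rangle=h(u_0)-s\}$. Hence $T\subset C(u_0,s)$, and $\ell\le s$ on $T$.

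Since $x_1-\frac D{16}e\in T$, we have $D/16\le w_T(e)\le2D$. For $x\in T$, we have $\langle x-x_1,e\rangle\ge-D/8$, and so $|x|\ge3D/8$. As $\operatorname{diam}T\le2D$, it follows that $|x|\approx|x_1|$ on $T$.

The set $T$ contains the image of $K$ under a homothety with centre $x_1$ and ratio $\approx s$. By Lemma~\ref{size}, it contains a ball of radius $\gtrsim s$. Thus $\HH^{n-1}(\partial T)\lesssim|T|/s$, and $P=\{w_T\le s\}$ lies in $CB^n$. Let $A=\max_{y\in P}\langle x_1,y\rangle$. Taking $y=se/w_T(e)$ shows that $A\ge s/4$.

\smallskip\noindent\emph{The mass of the cap is small.} By \eqref{John}, there is a translate $T'$ of $\frac1{4n}(T-T)$ with $T'+\frac1{4n}(T-T)\subset T$. Move each $y\in T'$ in the direction $U$ until it reaches a point $x\in\partial K$. Then $x\in T$ and $|x-y|\lesssim s$. The set $E$ of these points $x$ has the same projection along $U$ as $T'$, so $\HH^{n-1}(E)\gtrsim|T|/s$. If $\nu$ is an exterior unit normal at $x$, then
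$$
\tfrac1{4n}w_T(\nu)\le\langle x-y,\nu\rangle\lesssim s.
$$
Hence $\nu\in CP$ and $h(\nu)\le\langle x_1,\nu\rangle+w_T(\nu)\lesssim A$. Since $\HH^{n-1}(S^{n-1}\cap CP)\lesssim|P|$, we deduce from \eqref{balance} that
\begin{equation}\label{small}
|x_1|^{q-n}|T|/s\lesssim\lambda(E)\lesssim A^{p-1}|P|.
\end{equation}

\noindent\emph{The mass of the cap is large.} Fix a constant $\varepsilon\le\frac1{32}$ with $\varepsilon P\subset\frac14B^n$, and let $\theta=s/(32\eta D)<\frac1{32}$. The set $P'=\{y\in\varepsilon P:\langle x_1,y\rangle\ge\varepsilon A/2\}$ contains a translate of $\varepsilon P/4$. By \eqref{sweep}, the set
$$
\Omega=U+P'+[0,\theta]e
$$
has volume $\gtrsim|P|/\eta$. Let $Y\in\Omega$, and note that $|Y|\approx1$. If $x\in K$ and $\ell(x)=0$, then by \eqref{tip},
$$
\langle x_1-x,Y\rangle\ge\frac s{10}-\varepsilon s-\theta\eta D>0.
$$
By convexity, every point of $K$ with exterior normal $Y$ lies in $T$. Moreover $\langle x_1,U\rangle\ge-t+s/2\ge0$, so $h(Y)\ge\langle x_1,Y\rangle\ge\varepsilon A/2$. Applying \eqref{balance} to the radial projection of $\Omega$, we obtain
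$$
A^{p-1}|P|/\eta\lesssim\lambda(T\cap\partial K)\lesssim|x_1|^{q-n}|T|/s.
$$
Together with \eqref{small}, this gives $1/\eta\lesssim1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{strict}. } Define $\alpha\in(0,1)$ by $\eta^\alpha=(1+\eta)^{-1}$. Lemma~\ref{size} and iteration of Proposition~\ref{caps} give $\Delta(t)\lesssim t^\alpha$. Hence every face of $K$ is a point, and $h$ is differentiable on $\R^n\setminus\{o\}$. For $x=Dh(u)$ and $x'=Dh(u')$, we have
$$
h(u)-\langle x',u\rangle\le\langle x-x',u-u'\rangle\le2R|u-u'|.
$$
Therefore $|x-x'|\le\Delta(2R|u-u'|)\lesssim|u-u'|^\alpha$.\hfill$\Box$

\section{The normal cone at the origin}

\noindent{\bf Proof of Theorem~\ref{dichotomy}. } In this proof, constants may depend on $K$. By Theorem~\ref{strict} and \cite[Theorem~1.3]{BF}, the set $\partial K\setminus\{o\}$ is $C^1$. So we may assume that $o\in\partial K$. Let $d=n-1$, and choose coordinates such that the ray spanned by $-e_n$ meets ${\rm int}\,K$. Then $v(y)=h(y,1)$ is a non-negative convex $C^1$ function on $\R^d$, and $\Gamma=\{v=0\}$ is a compact cross section of $N(K,o)$.

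We have $Dh(y,1)=(Dv,v-\langle y,Dv\rangle)$, and $v(y)\le\langle Dv(y),y-y_0\rangle$ for $y_0\in\Gamma$. Thus $|Dh|\approx|Dv|$ on bounded sets. For compact sets $E$ in a fixed neighbourhood of $\Gamma$, formula \eqref{balance} becomes
\begin{equation}\label{chart}
\int_{Dv(E)}|x|^{q-n}\,dx\approx\int_Ev^{p-1}\,dy.
\end{equation}

It suffices to show that every supporting hyperplane of $\Gamma$ in $\R^d$ meets $\Gamma$ in a single point, since then $\Gamma$ is a point or a strictly convex body. Suppose not. Among the intersections of $\Gamma$ with its supporting hyperplanes, let $F$ have maximal dimension. We allow $F=\Gamma$. After a translation in $y$, we may assume that $o$ is in the relative interior of $F$. Constants may also depend on $F$.

\smallskip\noindent\emph{Choice of a section.} Let $M(t)=\max_{|y|\le t}v$. As $v>0$ on half of $tB^d$, Lemma~\ref{collar} gives $t^d\lesssim M(t)^{(q-p)/q}$. Hence there is a constant $C_0$ such that $M(3t)\le C_0M(t)$ along a sequence $t\to0$. Let $t$ belong to this sequence, and write $M=M(t)$.

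Choose a unit vector $e_*$ such that $y_*=te_*$ satisfies $v(y_*)=M$. Then $Dv(y_*)=\rho e_*$, where $M\le\rho t\le C_0M$ by convexity. Let $l(y)=M+\rho\langle e_*,y-y_*\rangle$ be the tangent function of $v$ at $y_*$. We have $l\le0$ on $\Gamma$ and $l(o)\ge-C_0M$. As $o$ is a relative interior point of $F$, it follows that $l\gtrsim-M$ on $F$. Thus we can take $\tau=C_1M$, with a constant $C_1\ge1$, such that
$$
S=\{v-l\le\tau\}\supset y_*+2tB^d\qquad\text{and}\qquad v-l\le\tau/2\ \text{ on }F.
$$

Passing to a subsequence, let $e_*\to e_\infty$. We have $\rho\to0$, and $0\le v(y)\le\rho(\langle e_*,y\rangle+Ct)$ on $S$. Since $\Gamma$ is compact, the sets $S$ are uniformly bounded, and their limit points lie in $\Gamma\cap\{\langle e_\infty,\cdot\rangle\ge0\}$. On the other hand, $l\le0$ on $\Gamma$ implies that $\langle e_\infty,\cdot\rangle\le0$ on $\Gamma$. So $e_\infty^\perp$ supports $\Gamma$ and contains $F$, and $\Gamma\cap e_\infty^\perp=F$ by maximality. We conclude that $S\to F$.

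Put $P=\{w_S\le\tau\}$ and $A=\max_S(l+\tau)$. Then $P\subset C\rho B^d$, and $0\le v\le l+\tau\le A$ on $S$.

\smallskip\noindent\emph{The mass of the section is small.} Use \eqref{John}, and average with a point where $l+\tau=A$. This gives a translate $S'$ of $\frac1{8d}(S-S)$ such that $S'+\frac1{8d}(S-S)\subset S$ and $l+\tau\ge A/2$ on $S'$. Let $\theta=1/(4C_1)$ and
$$
E=(1-\theta)(y_*+te_*)+\theta S'.
$$
Then $|E|\approx|S|$. Let $y=(1-\theta)(y_*+te_*)+\theta y'\in E$, where $y'\in S'$. We make three observations.
\begin{itemize}
\item We have $y+\frac\theta{8d}(S-S)\subset S$, and $0\le v-l\le\tau$ on $S$. Hence $Dv(y)\in\rho e_*+CP$.
\item We have $v(y)\ge l(y)\ge2(1-\theta)M+\theta(A/2-\tau)\ge\theta A/2$.
\item The point $\hat y=(1-\theta)y_*+\theta y'$ satisfies $(v-l)(\hat y)\le\theta\tau=M/4$. Hence $v(y)-v(\hat y)\ge(1-\theta)\rho t-M/4\ge\rho t/2$, and so $\langle Dv(y),e_*\rangle\ge\rho/2$.
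\end{itemize}
In particular $|Dv|\approx\rho$ on $E$, and \eqref{chart} yields
\begin{equation}\label{small2}
A^{p-1}|S|\lesssim\rho^{q-n}|P|.
\end{equation}

\noindent\emph{The mass of the section is large.} Fix a unit vector $e$ parallel to $F$, and let $y_1$ maximize $\langle e,\cdot\rangle$ on $F$. Since $S\to F$, we have
$$
\eta=\max\Big\{\sqrt t,\ \max_{y\in S}\langle e,y-y_1\rangle\Big\}\to0.
$$
Fix a constant $\varepsilon\le\frac14$ with $\varepsilon P\subset\frac\rho4B^d$, and let $\Omega=\varepsilon P+[0,\frac\tau{8\eta}]e$. For $\xi\in\Omega$, we have $\langle\xi,y-y_1\rangle<\tau/2$ on $S$. Thus $v-l-\langle\xi,\cdot\rangle$ is smaller at $y_1$ than anywhere on $\partial S$, and so $\rho e_*+\Omega\subset Dv(S)$.

As $\tau/\eta\lesssim\rho\sqrt t$, we have $\Omega\subset\frac\rho2B^d$ for small $t$. By \eqref{sweep} and $w_S(e)\ge w_F(e)>0$, we have $|\Omega|\gtrsim|P|/\eta$. Therefore \eqref{chart} gives $\rho^{q-n}|P|/\eta\lesssim A^{p-1}|S|$. This contradicts \eqref{small2} as $t\to0$.\hfill$\Box$\medskip

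\noindent{\bf Proof of Theorem~\ref{forced}. } Here constants depend only on $n,p,q,Q$. Fix $u_0\in S^{n-1}$. The vector field
$$
Z(x)=|x|^{q-n}\left(u_0-\frac{q-n}{q-1}\,\frac{\langle x,u_0\rangle}{|x|^2}\,x\right)
$$
is divergence free on $\R^n\setminus\{o\}$. It satisfies $|Z|\lesssim|x|^{q-n}$ and $\langle Z,u_0\rangle\ge\min\{1,\frac{n-1}{q-1}\}|x|^{q-n}$. Choose a cap $U$ around $u_0$ so small that $\langle Z,\nu\rangle\gtrsim|x|^{q-n}$ for $\nu\in U$, and let $U'$ be a smaller concentric cap.

Apply the divergence theorem on $K\setminus\varepsilon B^n$ and let $\varepsilon\to0$. As $q>1$, the flux of $Z$ through $\partial K$ vanishes. Using \eqref{identity} and $f\le2$ outside $U$, we obtain
$$
\lambda(\partial K)\lesssim\lambda\big(\nu_K^{-1}(S^{n-1}\setminus U)\big)\lesssim R^{p-1}.
$$
Lemma~\ref{size} gives $R\lesssim1$, independently of $\Lambda$. Now Lemma~\ref{collar} with $\tau=R$ shows that $\HH^{n-1}(U'\cap\{h>0\})\lesssim\Lambda^{-1/q}$. For large $\Lambda$, the convex cone $N(K,o)$ therefore has positive volume.\hfill$\Box$

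\section{The growth of the solution at a vertex}

In Sections~5 and 6 we assume the hypotheses of Theorem~\ref{main}, and constants may depend on $K$ and $f$. The required coordinates exist because a pointed convex cone with interior points and the negative of its polar have a common interior point. We put
$$
k=q/p>1,\qquad m=n-2.
$$
By \cite[Theorem~1.3]{BF}, the restrictions of $h$ to tangent hyperplanes of the sphere are strictly convex and locally $C^{1,\alpha}$ where $h>0$. Thus Theorem~\ref{Caf}(iii), \eqref{MA} and Schauder theory show that $\partial K\setminus\{o\}$ is $C^\infty$ with positive curvature.

For large $t$, let $H(t,\nu)$, $\nu\in S^m$, be the support function of
$$
D_t=\{\xi\in\R^{n-1}:t^{-1}(\xi,1)\in K\}.
$$
The bodies $D_t$ contain a fixed ball around the origin and increase to the cross section $D_\infty$ of the tangent cone. Let $H_\infty$ be the support function of $D_\infty$. The function $H$ is concave in $t$. With $\nabla$ denoting the covariant derivative on $S^m$, we write
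$$
w=H_t,\quad\gamma=-H_{tt},\quad b=\nabla^2H+H\,{\rm Id},\quad\xi=\nabla H+H\nu,\quad\beta=H-tH_t.
$$
By concavity, $tw\le2(H(t,\nu)-H(t/2,\nu))\to0$ uniformly as $t\to\infty$.

The point $x=t^{-1}(\xi,1)\in\partial K$ has exterior normal $Y=(\nu,-\beta)$, and $h(Y)=w>0$. The area element of $\partial K$ at $x$ is $|Y|t^{-n}\det b\,dt\,d\nu$, and that of $S^{n-1}$ at $Y/|Y|$ is $|Y|^{-n}t\gamma\,dt\,d\nu$. Therefore \eqref{identity} reads
\begin{equation}\label{Heq}
\gamma\,w^{p-1}=t^{-q-1}a\det b,\qquad a=a(\nu,\xi,\beta)=\frac{|Y|^{n+p}\,\|(\xi,1)\|_Q^{q-n}}{n\,f(Y/|Y|)}.
\end{equation}
The function $a$ is smooth and positive, and its arguments stay in a compact set.

Let $A=\log a$, let $(b^{ij})=b^{-1}$, and consider the linearized operator
$$
\LL\varphi=b^{ij}\varphi_{ij}+\frac{\varphi_{tt}}\gamma-(p-1)\frac{\varphi_t}w+\langle A_\xi,\nabla\varphi\rangle-tA_\beta\varphi_t .
$$

\begin{lemma}\label{linearized}
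With $E=\tr b+|\xi_t|^2/\gamma$, we have
$$
\frac{\LL w}w=\frac{q+1}{tw}-\tr b^{-1}+O(1),\qquad\LL H=-H\tr b^{-1}+O(1),\qquad\LL\frac{|\xi|^2}2=E+O(1).
$$
\end{lemma}
\begin{proof}
For the first formula, differentiate the logarithm of \eqref{Heq} in $t$, and use $\xi_t=\nabla w+w\nu$ and $\beta_t=-tw_t$. The second follows by substitution.

For the third, let $e_1,\dots,e_m$ be an orthonormal frame on $S^m$. Then $\xi_i=b_{ij}e_j$ and $\xi_{ij}=b_{ijl}e_l-b_{ij}\nu$. Differentiating the logarithm of \eqref{Heq} in the direction $e_l$ gives
$$
b^{ij}b_{ijl}+\frac{H_{ttl}}\gamma-(p-1)\frac{w_l}w=-A_{\nu_l}-\langle A_\xi,\xi_l\rangle-A_\beta(H_l-tw_l).
$$
The terms $\langle A_\xi,\xi_l\rangle$ and $tA_\beta w_l$ cancel against the last two terms of $\LL\xi$, so
$$
\LL\xi=-(A_{\nu_l}+A_\beta H_l)e_l-(m+p+twA_\beta)\nu=O(1).
$$
Finally, $\LL(|\xi|^2/2)=\langle\xi,\LL\xi\rangle+E$.
\end{proof}

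\begin{prop}\label{growth}
The function $g=t^kH_t$ lies between two positive constants for large $t$.
\end{prop}
\begin{proof}
We work on $t\ge t_0$, where $t_0$ is so large that $tw$ is as small as needed below. For small $\varepsilon\neq0$, let
$$
\mu=t^{-k}+\varepsilon t^{-1},\qquad\chi=-t\mu'/\mu,\qquad\chi_1=-t\mu''/\mu'.
$$
Then
\begin{equation}\label{Lmu}
\frac{\LL\mu}\mu=\frac{\chi\chi_1}{t^2\gamma}+\frac{(p-1)\chi}{tw}+A_\beta\chi .
\end{equation}
Note that $(k+1)+(p-1)k=q+1$.

\smallskip\noindent\emph{Lower bound.} Let $\varepsilon<0$. On the bounded interval where $\mu>0$, we have $\chi\ge k$, $\chi_1\ge k+1$ and $\mu=(k-1)t^{-k}/(\chi-1)$. The function $w/\mu$ tends to infinity at the right end of this interval, and it is $\gtrsim1$ at $t_0$. At an interior minimum, $\gamma=\chi w/t$ and $\LL w/w\ge\LL\mu/\mu$. By Lemma~\ref{linearized} and \eqref{Lmu},
$$
\tr b^{-1}+\frac{(p-1)(\chi-k)}{tw}\le C\chi .
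$$
As $tw$ is small, this implies $\tr b^{-1}\lesssim1$, and so $\det b\gtrsim1$. Now \eqref{Heq} gives $\chi w^p\gtrsim t^{-q}$. Hence $(w/\mu)^p\gtrsim(\chi-1)^p/\chi\gtrsim1$ at the minimum. Letting $\varepsilon\to0$, we obtain $g\gtrsim1$.

\smallskip\noindent\emph{Upper bound.} Let $\varepsilon>0$, so that $1\le\chi\le k$ and $2\le\chi_1\le k+1$. We use a variant of the auxiliary function of Tso \cite{Tso}. For small $\delta>0$, let $\psi=H-\delta|\xi|^2/2\approx1$. Until $\delta$ is fixed, constants do not depend on it. The function $w/(\mu\psi)$ tends to $0$ as $t\to\infty$, and it is $\lesssim1$ at $t_0$. At an interior maximum,
\begin{equation}\label{first}
\frac{\nabla w}w=\frac{\nabla\psi}\psi,\qquad\frac\chi{t\gamma}=\frac1w+\frac{\psi_t}{\gamma\psi},\qquad\frac{\LL w}w\le\frac{\LL\mu}\mu+\frac{\LL\psi}\psi-\frac{2\chi\psi_t}{t\gamma\psi}.
\end{equation}
By \eqref{Lmu} and the middle relation, $\LL\mu/\mu\le\frac{q+1}{tw}+C(1+\frac{|\psi_t|}{t\gamma})$. By Lemma~\ref{linearized} and $\psi\le H$, we have $\LL\psi/\psi\le-\tr b^{-1}-\delta E/\psi+C$. Therefore
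\begin{equation}\label{deltaE}
\delta E\lesssim1+\frac{|\psi_t|}{t\gamma}\lesssim1+\frac{|\psi_t|}w+\frac{\psi_t^2}\gamma ,
\end{equation}
where we used the middle relation of \eqref{first} again.

We have $|\psi_t|\le w+C\delta|\xi_t|$. Since $\nabla\psi=\nabla H-\delta b\nabla H$, the first relation of \eqref{first} gives $|\xi_t|\lesssim w(1+\delta\tr b)$. Hence $|\psi_t|/w\lesssim1+\delta^2E$. Next, put $X=(w^2+\delta^2|\xi_t|^2)/\gamma$, so that $(\psi_t^2+w|\psi_t|)/\gamma\lesssim X$. Multiplying the middle relation of \eqref{first} by $tw^2$ gives $w^2/\gamma\le tw(1+CX)$. As $tw$ is small, $X\le1+2\delta^2E$.

Now \eqref{deltaE} becomes $\delta E\lesssim1+\delta^2E$. Fixing $\delta$ small, we conclude that $E\lesssim1$. It follows that $\det b\lesssim1$ and $|\psi_t|\lesssim w$. By \eqref{first}, $\gamma/w\ge1/t-Cw\ge1/(2t)$ if $t_0$ is large. Thus \eqref{Heq} gives $w^p\lesssim t^{-q}$, and $w/(\mu\psi)\lesssim1$ at the maximum. Letting $\varepsilon\to0$ proves that $g\lesssim1$.
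\end{proof}

Integrating \eqref{Heq} from $t$ to $\infty$, we obtain for continuous $\varphi$ on $S^m$ that
\begin{equation}\label{integrated}
\int_{S^m}\varphi\,g(t,\nu)^p\,d\nu=p\,t^q\int_t^\infty\tau^{-q-1}\int_{S^m}\varphi\,a\,dS(D_\tau,\cdot)\,d\tau,
\end{equation}
where $S(D,\cdot)$ is the surface area measure. By weak continuity and Proposition~\ref{growth}, $S(D_\infty,\cdot)$ has a density between two positive constants. So Theorem~\ref{Caf} applies to $H_\infty$. In particular $H_\infty$ is $C^{1,\alpha}$, and $a$ converges uniformly, as $t\to\infty$, to a positive H\"older continuous function $a_\infty$ on $S^m$.

\section{The regularity of the solution at a vertex}

Fix $\nu_0\in S^m$; all estimates will be uniform in $\nu_0$. The positive exponent $\alpha$ may decrease from line to line. Extend $H$ and $H_\infty$ homogeneously, and for $z\in\nu_0^\perp=\R^m$ set $G(t,z)=H(t,\nu_0+z)$ and $G_\infty(z)=H_\infty(\nu_0+z)$. In this chart, \eqref{Heq} becomes
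\begin{equation}\label{Geq}
-G_{tt}\,G_t^{p-1}=t^{-q-1}a_1\det D^2G,
\end{equation}
where $D$ is the derivative in $z$, and $a_1$ is a smooth positive function of $(z,G,DG,tG_t)$. From now on $g$ denotes $t^kG_t$, which differs from the previous $g$ by the factor $|\nu_0+z|$.

Let $l$ be the tangent function of $G_\infty$ at $z=o$, and let $\Sigma(\varepsilon)=\{G_\infty-l<\varepsilon\}$. By Theorem~\ref{Caf} and John's theorem, for small $\varepsilon$ there is a linear map $L$ such that
$$
\det L=\varepsilon^{m/2},\qquad C^{-1}LB^m\subset\Sigma(\varepsilon)\subset CLB^m,\qquad\|L\|+\varepsilon\|L^{-1}\|\lesssim\varepsilon^\alpha.
$$
Define $T$ by $T^{1-k}=\varepsilon$, and rescale:
$$
\widetilde G(t,z)=\varepsilon^{-1}\big(G(Tt,Lz)-l(Lz)\big),\qquad\widetilde G_\infty(z)=\varepsilon^{-1}(G_\infty-l)(Lz).
$$
The following statements hold for $z$ in any fixed ball, provided $\varepsilon$ is small. By Theorem~\ref{Caf}(ii) and Proposition~\ref{growth},
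\begin{equation}\label{normalized}
c|z|^{1+\alpha}-C\le\widetilde G_\infty\le C(1+|z|)^{1/\alpha},\qquad t^k\widetilde G_t=g(Tt,Lz)\approx1,\qquad\widetilde G_\infty-\widetilde G\approx t^{1-k}.
\end{equation}
Since $T^{p-q}=\varepsilon^p$, the function $\widetilde G$ solves \eqref{Geq} with a new coefficient $\tilde a\approx1$. All derivatives of $\tilde a$ with respect to its arguments $(z,\widetilde G,D\widetilde G,t\widetilde G_t)$ are $O(\varepsilon^\alpha)$ on bounded sets.

\begin{lemma}\label{interior}
On each compact subset of $(0,\infty)\times\R^m$, and uniformly for small $\varepsilon$, all derivatives of $\widetilde G$ are bounded, $D^2\widetilde G\approx{\rm Id}$ and $-\widetilde G_{tt}\approx1$.
\end{lemma}
\begin{proof}
The partial Legendre transform $\Psi(t,\zeta)=\sup_z(\langle z,\zeta\rangle-\widetilde G(t,z))$ is convex in $(t,\zeta)$. By \eqref{normalized}, if $(t,\zeta)$ lies in a compact set, then the supremum is attained in a bounded set. There we have $-\Psi_t=\widetilde G_t\approx1$, and the full Hessian of $\Psi$ has determinant
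$$
\frac{-\widetilde G_{tt}}{\det D^2\widetilde G}=t^{-q-1}\tilde a\,(-\Psi_t)^{1-p}\approx1.
$$
Let $\ell$ be the tangent function of $\Psi$ at a point of the compact set, and let $z_1$ be the corresponding maximizer. Testing the supremum with $z=z_1+\zeta/|\zeta|$ gives
$$
\Psi-\ell\ge|\zeta|+ct^{1-k}+ct-C.
$$
Thus $\{\Psi-\ell<1\}$ lies in a fixed compact subset of $(0,\infty)\times\R^m$. It contains a ball of fixed radius around the point of tangency, as $\Psi$ is uniformly Lipschitz there. Theorem~\ref{Caf}(i) now gives a $C^{1,\alpha}$ bound for $\Psi$. So the determinant is H\"older continuous, and Theorem~\ref{Caf}(iii) and Schauder theory apply. Transforming back proves the lemma.
\end{proof}

The next statement is the key step. Let $\mathcal Q(\varepsilon)=\{(t,z):t^{1-k}\le\varepsilon,\ z\in\Sigma(\varepsilon)\}$.

\begin{prop}\label{oscillation}
We have $\osc_{\mathcal Q(\varepsilon)}g\lesssim\varepsilon^\alpha$ for small $\varepsilon$.
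\end{prop}
\begin{proof}
We work in the rescaled variables, and write $w=\widetilde G_t$, $\gamma=-\widetilde G_{tt}$, $b=D^2\widetilde G$ and $g=t^kw$. Differentiating the logarithm of the equation in $t$ gives
$$
b^{ij}w_{ij}+\frac{w_{tt}}\gamma-(p-1)\frac{w_t}w+\partial_t\log\tilde a=\frac{q+1}t.
$$
Substitute $w=t^{-k}g$, and use $kg/t=t^k\gamma+g_t$ in the term $w_{tt}/\gamma$. The terms without derivatives of $g$ that arise from the second and third summands add up to $(k+1+(p-1)k)/t$, which cancels the right hand side. We obtain
\begin{equation}\label{Mg}
\MM g=O(\varepsilon^\alpha),\qquad\MM\varphi=b^{ij}\varphi_{ij}+\frac1\gamma\Big(\varphi_{tt}-\frac{k-1}t\varphi_t\Big)-\frac{p-1}w\varphi_t+\langle B,D\varphi\rangle+B_0t\varphi_t .
\end{equation}
Here $B$ and $B_0$ are partial derivatives of $\log\tilde a$. They are $O(\varepsilon^\alpha)$, uniformly for $t\ge1/2$ and bounded $z$.

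On $t\ge1$, for bounded $z$ and small $\varepsilon$, we have
$$
\MM t<0,\qquad\MM t^{1-k}\ge\frac{(p-1)(k-1)}g-O(\varepsilon^\alpha)\ge c_0>0,\qquad\MM\widetilde G\le m.
$$
These inequalities use only $\gamma>0$ and $g\approx1$, and no bounds for second derivatives. Hence
$$
\Phi=\frac{m+1}{c_0}\,t^{1-k}-\widetilde G+2
$$
satisfies $\MM\Phi\ge1$. By \eqref{normalized}, there are constants $\rho$ and $C_1$ such that, on $\mathcal Z=\{t\ge1,\ |z|\le\rho\}$, we have $\Phi\le C_1$, and $\Phi\le0$ where $|z|=\rho$. Also $\mathcal Q(\varepsilon)=\{t\ge1,\ \widetilde G_\infty<1\}$ lies in $\mathcal Z$, and $\Phi\ge1$ on it. Choose a constant $N$ with $\{t\ge1/2,\ |z|\le2\rho\}\subset\mathcal Q(N\varepsilon)$.

Let $\omega=\osc_{\mathcal Q(N\varepsilon)}g$, and assume that $\omega\ge C_2\varepsilon^\alpha$ for a large constant $C_2$. One of the functions $g-\inf g$ and $\sup g-g$, with extrema taken over $\mathcal Q(N\varepsilon)$, is at least $\omega/2$ at $(1,o)$. Call it $g_0$. By Lemma~\ref{interior}, $\MM$ is uniformly elliptic with bounded coefficients on $[1/2,2]\times2\rho B^m$. The Harnack inequality \cite[Chapter~9]{GT} therefore gives $g_0\ge c\omega$ on $\{1\}\times\rho B^m$.

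Let $\theta=c\omega/C_1$ and $\delta>0$. The function $g_0-\theta\Phi+\delta t$ is non-negative on $\partial\mathcal Z$ and tends to infinity as $t\to\infty$. If $C_2$ is large, then by \eqref{Mg} its image under $\MM$ is negative. So it is non-negative on $\mathcal Z$. Letting $\delta\to0$, we get $g_0\ge\theta$ on $\mathcal Q(\varepsilon)$. Thus, in all cases,
$$
\osc_{\mathcal Q(\varepsilon)}g\le\max\Big\{\Big(1-\frac c{C_1}\Big)\osc_{\mathcal Q(N\varepsilon)}g,\ C_2\varepsilon^\alpha\Big\},
$$
and iteration completes the proof.
\end{proof}

Since $\Sigma(\varepsilon)\supset c\varepsilon B^m$, Proposition~\ref{oscillation} shows that $t^kH_t=g_\infty+O(t^{-\alpha})$ for a positive H\"older continuous function $g_\infty$ on $S^m$. By \eqref{integrated}, the density of $S(D_\infty,\cdot)$ is $qg_\infty^p/(pa_\infty)$. Theorem~\ref{Caf}(iii) yields that
\begin{equation}\label{C2}
H_\infty\in C^{2,\alpha}(S^m)\quad\text{and}\quad\nabla^2H_\infty+H_\infty{\rm Id}>0.
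\end{equation}
In particular, we may now take $L=\sqrt\varepsilon\,{\rm Id}$ in the rescaling.

For higher regularity, we use the variable $s=t^{1-k}$. Let $\XX$ be the class of functions $u(s,z)$, smooth for $s>0$, such that $u$, $Du$, $D^2u$, $u_s$ and $su_{ss}$ are locally H\"older continuous up to $s=0$, with some positive exponent. Schauder estimates like the following one appear in Daskalopoulos and Hamilton \cite{DH} and in \cite{HTW}. We need it for solutions that are only known to be bounded, so we include a proof by Caffarelli's perturbation method \cite{Caf89}.

\begin{lemma}\label{Schauder}
Let $\KK=b^{ij}\partial_{ij}+\kappa_1s\,\partial_{ss}+\kappa_2\partial_s$ have H\"older continuous coefficients on $[0,1)\times B^m$, with $(b^{ij})>0$ and $\kappa_1>0$, and with $\kappa_2>\kappa_1$ on $s=0$. If $u$ is bounded and smooth for $s>0$, and $\KK u$ is H\"older continuous up to $s=0$, then $u\in\XX$ near $s=0$.
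\end{lemma}
\begin{proof}
The dilations $(s,z)\mapsto(\rho^2s,\rho z)$ preserve the form of $\KK$. Put $d=\sqrt s+|z|$.

\emph{Step 1.} Near $s=0$, we have $\KK s^{-\eta}<0$ for small $\eta>0$, and $\KK(\Lambda s+2-|z|^2)\ge1$ for large $\Lambda$. Use these two functions in place of $t$ and $\Phi$ in the proof of Proposition~\ref{oscillation}. Together with the interior H\"older estimate, this bounds a local H\"older norm of $u$, up to $s=0$, by $\sup|u|+\sup|\KK u|$.

\emph{Step 2.} Suppose that the coefficients are constant, $\KK u=0$ and $|u|\le1$. Applying Step~1 repeatedly to difference quotients in $z$ shows that all $z$-derivatives of $u$ are locally bounded. With $c=\kappa_2/\kappa_1>1$ and $F=-b^{ij}u_{ij}/\kappa_1$, the equation reads $(s^cu_s)_s=s^{c-1}F$. Since $u$ is bounded,
$$
u_s(s,z)=s^{-c}\int_0^s\tau^{c-1}F(\tau,z)\,d\tau.
$$
So $u_s$ is bounded. The same applies to the $z$-derivatives of $u$, so $F$ is Lipschitz and $u_s=F(0,z)/c+O(s)$. Therefore $|u-\Pi|\lesssim d^3$, where $\Pi$ is the sum of a quadratic polynomial in $z$ and a multiple of $s$, and $\KK\Pi=0$.

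\emph{Step 3.} By Step~1 and compactness, if $|u|\le1$, and $\KK u$ and the oscillation of the coefficients are small enough, then $u$ is uniformly close to a bounded solution of the equation with frozen coefficients. Choose $\alpha<1$ such that the data are $\alpha$-H\"older with respect to $d$. By Step~2, for a small constant $\rho$ there is a $\Pi$ as above, annihilated by the frozen operator, with $|u-\Pi|\le\rho^{2+\alpha}$ on $\{d\le\rho\}$.

The given $u$ satisfies these smallness assumptions after we subtract a multiple of $s$, dilate and normalize. The function $\rho^{-2-\alpha}(u-\Pi)(\rho^2s,\rho z)$ satisfies them again, by the H\"older continuity of the data. Iterating, we find a $\Pi$ with $|u-\Pi|\lesssim d^{2+\alpha}$ and $\KK(u-\Pi)=O(d^\alpha)$. The same holds at every nearby point $(0,z_0)$. The interior Schauder estimate on the boxes $\{\varepsilon/2<s<2\varepsilon,\ |z-z_0|<\sqrt\varepsilon\}$, rescaled to unit size, now gives $u\in\XX$.
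\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}. } Regard $G$ as a function of $(s,z)$. Then $G(0,\cdot)=G_\infty$ and $G_s=-g/(k-1)$.

First we check that $G\in\XX$. Rescale the box $\{\varepsilon/2<s<2\varepsilon,\ |z-z_0|<\sqrt\varepsilon\}$ to unit size as above. By \eqref{C2} and Proposition~\ref{oscillation}, the rescaled $G$ differs by $O(\varepsilon^\alpha)$ from the rescaling of
$$
(\text{second order Taylor polynomial of }G_\infty\text{ at }z_0)+G_s(0,z_0)\,s.
$$
By Lemma~\ref{interior}, its derivatives of all orders are bounded. By interpolation, $D^2G$, $G_s$ and $sG_{ss}$ differ on the box by $O(\varepsilon^\alpha)$ from $D^2G_\infty(z_0)$, $G_s(0,z_0)$ and $0$, respectively, and their rescaled gradients are bounded. Hence they are H\"older continuous up to $s=0$.

In the variable $s$, the powers of $t$ in \eqref{Geq} cancel, and the equation becomes
\begin{equation}\label{seq}
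(k-1)^p\,\Theta\,(-G_s)^{p-1}=a_1\det D^2G,\qquad\Theta=-kG_s-(k-1)sG_{ss},
\end{equation}
where $a_1$ is a smooth function of $(z,G,DG,sG_s)$. Up to terms in $u$ and $Du$, the linearization of the logarithm of \eqref{seq} is an operator $\KK$ as in Lemma~\ref{Schauder}. Here $(b^{ij})=(D^2G)^{-1}$ and $\kappa_1=(k-1)/\Theta$, and on $s=0$ we have $\kappa_2=q/\Theta>\kappa_1$.

We show that $u=\partial_s^iD^jG\in\XX$ for all $i,j$, by induction on $i$ and, for fixed $i$, on $j$. If $(i,j)\ne(0,0)$, then $u$ and $Du$ are H\"older continuous by the induction hypothesis. Applying $\partial_s^iD^j$ to the logarithm of \eqref{seq} gives
$$
\KK u+i\kappa_1u_s=F,
$$
where $F$ is a smooth function of $z$, $u$, $Du$, and of $u'$, $Du'$, $D^2u'$, $u'_s$, $su'_s$, $su'_{ss}$ for derivatives $u'$ of $G$ that have already been treated. So $F$ is H\"older continuous, and Lemma~\ref{Schauder} gives $u\in\XX$.

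Therefore $H$ is a $C^\infty$ function of $(s,\nu)$ up to $s=0$. Since $r=1/t$ gives $s=r^{(q-p)/p}$, this and \eqref{C2} prove (i).

For (ii), we have $\beta=H+(k-1)sH_s$, so $\beta=H_\infty$ and $\beta_s=kH_s<0$ on $s=0$. Hence the map sending $(s,\nu)$ to the direction of $Y=(\nu,-\beta)$ is a $C^\infty$ diffeomorphism onto a one-sided neighbourhood of the boundary of $N(K,o)\cap S^{n-1}$, lying outside $N(K,o)$. In these coordinates $h(Y)=H_t=(1-k)H_s\,s^{k/(k-1)}$, and thus
$$
h\big(Y/|Y|\big)^{\frac{q-p}q}=s\left(\frac{(1-k)H_s}{|Y|}\right)^{\frac{q-p}q}.
$$
The right hand side is $C^\infty$ up to $s=0$, where its gradient does not vanish. So $h^{(q-p)/q}$ extends from $\{h>0\}$ to a $C^\infty$ function $\phi$ on $S^{n-1}$ that is negative in the interior of $N(K,o)$. This proves (ii).\hfill$\Box$

\end{document}
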